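\documentclass[12pt,a4paper,parskip=half,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Yo}{\mathrm{Yo}}
\newcommand{\Rips}{\mathrm{Rips}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hlg}{\mathrm{hlg}}

\title{Assembly and forget-control maps:\\ a direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

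\begin{abstract}
We give a short proof of the theorem of Bunke--Engel--Kasprowski--Winges which identifies, in continuous equivariant coarse motives, the assembly map for the family of finite subgroups with a forget-control map.

The cones defining the two maps have a common family of subspaces, and we show that this family computes both motives. The proof works directly from the axioms. It does not use homotopy invariance of the cone, and it does not require the group to be finitely generated.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we reprove the comparison theorem of Bunke--Engel--Kasprowski--Winges \cite[Thm.~11.16]{BEKW}. This is the theorem towards which their theory of continuity, cones and assembly maps is directed. It turns statements about the forget-control map, which is accessible to coarse geometry, into statements about the assembly map; see \cite{inj} and \cite{Caputi} for applications. For algebraic $K$- and $L$-theory, descriptions of assembly by forgetting control go back to work of Carlsson--Pedersen \cite{CP}, Hambleton--Pedersen \cite{HP} and Bartels--Farrell--Jones--Reich \cite{BFJR}, among others.

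Let $\Gamma$ be a group and $X$ be a non-empty $\Gamma$-bornological coarse space. We write $P_U(X)$ for the Rips complex associated to an invariant entourage $U$, and $\Rips(X)$ for the colimit of these complexes. The two morphisms in question are the assembly map
\[\alpha=\alpha_{\Rips(X),\Gamma_{can,min}}\colon \cO^\infty_{\hlg}(\Rips(X))\otimes\Yo^s(\Gamma_{can,min})\to\Sigma\Yo^s(\Gamma_{can,min})\]
and the forget-control map $\beta=\beta_{X,\Gamma_{max,max}}$,
\[\beta\colon\colim_U\cO^\infty(P_U(X)_{bdu})\otimes\Yo^s(\Gamma_{max,max})\to\colim_U\Sigma\Yo^s(P_U(X)_{bd}\otimes\Gamma_{max,max})\ .\]
Their definitions are recalled in Section~\ref{sec:cones}. Let $C^s$ be the functor from equivariant coarse motivic spectra to continuous ones.

\begin{theorem}\label{thm:main}
Assume:
\begin{enumerate}
\item $X$ has finitely many orbits.
\item $\Gamma$ acts properly on $X$.
\item $X$ is coarsely connected.
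\end{enumerate}
Then there is an equivalence of morphisms $C^s(\alpha)\simeq C^s(\beta)$.
\end{theorem}

This contains \cite[Thm.~11.16]{BEKW}, where $X$ is in addition assumed to have strongly bounded geometry and to be eventually coarsely connected; see Remark~\ref{rem:hyp}.

The proof in \cite[Lem.~11.18--11.21]{BEKW} changes one coarse or bornological structure after another and passes through three intermediate forget-control maps. It applies continuity to three different exhaustions. Its last step is an induction over cells which needs excision and homotopy invariance for the cone functor. Homotopy invariance in turn rests on the Homotopy Theorem for hybrid structures, whose proof is taken from Bunke--Engel \cite{BE}. The later treatment in \cite[Sec.~8]{inj}, which is the only other one known to us, passes through the same intermediate maps.

Our argument consists of an observation and a vanishing statement. Both $\alpha$ and $\beta$ come from bornological coarse structures on the sets $[0,\infty)\times P_U(X)\times\Gamma$. For a finite subset $K$ of $X$ consider the subset
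\[D_K=\{(t,\mu,\gamma)\mid\supp(\mu)\subseteq\gamma K\}\ .\]
\begin{enumerate}
\item In Section~\ref{sec:comparison} we observe that the two structures agree on $D_K$, and that for large $K$ this subspace is coarsely equivalent to the entire space defining $\beta$.
\item In Section~\ref{sec:vanishing} we show that the continuous motive of the space defining $\alpha$ vanishes relative to the family $(D_K)_K$. Over the stars of the barycentric subdivision this is an explicit Eilenberg swindle, and Mayer--Vietoris does the rest.
\end{enumerate}
Thus the intermediate maps, the Homotopy Theorem and the theory of uniformly and coarsely excisive decompositions all drop out, and continuity is used once. From \cite{BEKW} the proof takes only the definitions and the formal properties of motives listed in Section~\ref{sec:axioms}.

Several ingredients have precedents. Subsets like $D_K$ occur in \cite[Ex.~5.11 and Lem.~11.19]{BEKW}, and the equivariant choice in Lemma~\ref{lem:common} is of the kind made in \cite[Lem.~11.8]{BEKW}. Lemma~\ref{lem:germ} is a version of the invariance under coarsenings \cite[Prop.~9.33]{BEKW}. We give a different proof, which uses $u$-continuity in the same way as the calculation for the set of square numbers in Bunke \cite[Sec.~5]{survey}. The covering by barycentric stars is classical. For radial deformations of cones see Higson--Roe \cite{HR}, and for swindles and Mayer--Vietoris arguments with $C_0$-control see Wright \cite{Wright}. Our contribution is the reduction to a single vanishing statement, together with a swindle which respects all the subsets $D_K$ at once.

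\section{Cones over Rips complexes}\label{sec:cones}

In this section we unwind the definitions of $\alpha$ and $\beta$. We assume familiarity with the language of \cite[Sec.~2 and 3]{BEKW}.

\subsection{The axioms}\label{sec:axioms}

The universal equivariant coarse homology theory $\Yo^s$ is symmetric monoidal, and the tensor product of motives preserves colimits in each variable \cite[Sec.~4]{BEKW}. The functor $C^s$ preserves colimits. By its construction \cite[Sec.~5.3]{BEKW},
\[E:=C^s\circ\Yo^s\]
is a continuous equivariant coarse homology theory. So the following holds for every $\Gamma$-bornological coarse space $W$.
\begin{enumerate}
\item[(E1)] (Coarse invariance) $E$ inverts morphisms which are invertible up to closeness.
\item[(E2)] (Excision) Let $(Z,(Y_i)_i)$ be a complementary pair on $W$. This means that $Z$ and the $Y_i$ are invariant, that the filtered family $(Y_i)_i$ is big (every thickening of a member lies in a member), and that $Z\cup Y_i=W$ for some $i$. Then $E(W)$ is the push-out of
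\[E(Z)\leftarrow\colim_iE(Z\cap Y_i)\to\colim_iE(Y_i)\ .\]
\item[(E3)] (Flasqueness) Let $s\colon W\to W$ be a morphism close to the identity. Suppose that $\bigcup_n(s^n\times s^n)(V)$ is an entourage for every entourage $V$, and that for every bounded $B$ some $s^n(W)$ is disjoint from $\Gamma B$. Then $E(W)\simeq0$.
\item[(E4)] ($u$-continuity) If the coarse structure of $W$ is a filtered union of $\Gamma$-coarse structures $\cC_i$, then $\colim_iE(W,\cC_i)\simeq E(W)$.
\item[(E5)] (Continuity) Let $(Y_i)_i$ be a filtered family of invariant subsets. If every invariant locally finite subset lies in some $Y_i$, then $\colim_iE(Y_i)\simeq E(W)$. Here a subset is locally finite if it meets every bounded set in a finite set.
\end{enumerate}
In \cite{BEKW} the property (E4) is stated for the structures $\cC\langle V\rangle$ generated by single invariant entourages $V$. The form above follows by applying that case to $W$ and to each $(W,\cC_i)$.

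\subsection{The Rips complexes}\label{sec:rips}

From now on $X$ is as in Theorem~\ref{thm:main}. We fix a finite subset $S$ with $\Gamma S=X$. The letters $K$ and $L$ always denote finite subsets of $X$. By properness the set
\[T(K,L):=\{\gamma\in\Gamma\mid\gamma K\cap L\neq\emptyset\}\]
is finite. Likewise, a bounded subset meets only finitely many translates of $S$. So the bounded subsets of $X$ are the finite ones. The entourages of $X$ are precisely the subsets of the sets $\Gamma(L\times L)$. Indeed, an invariant entourage $U$ lies in $\Gamma(U[S]\times S)$, and $L\times L$ lies in an invariant entourage since $X$ is coarsely connected.

By cofinality we may let $U$ run over the symmetric invariant entourages containing the diagonal. The complex $P_U(X)$ consists of the finitely supported probability measures $\mu$ on $X$ with $\supp(\mu)\times\supp(\mu)\subseteq U$. It is locally finite, and every support lies in a translate of the finite set $U[S]$. In particular it is $\Gamma$-compact. It carries the spherical path metric, whose uniform and coarse structures we now describe.

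For any invariant metric inducing the topology of $P_U(X)$, the invariant neighbourhoods of the diagonal form a basis of the uniform structure. Otherwise such a neighbourhood would miss a sequence of pairs whose distances tend to zero, although a subsequence of suitable translates converges to a point of the diagonal. We may therefore describe the uniform structure by the norm
\[\|\mu-\mu'\|:=\max_{x\in X}|\mu(x)-\mu'(x)|\ .\]

The path distance is bounded on a set of pairs $(\mu,\mu')$ if and only if all the sets $\supp(\mu)\times\supp(\mu')$ lie in one power of $U$. The condition is sufficient since simplices have diameter at most $\pi/2$. For necessity, note that $\mu\mapsto\mu/\|\mu\|_2$ maps $P_U(X)$ to the unit sphere of $\ell^2(X)$ without increasing lengths. So measures at distance less than $\pi/2$ have intersecting supports, and it remains to cut paths into pieces of length at most one.

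\subsection{The two maps as boundary maps}

Let $Y$ be $P_U(X)$ with the uniform structure above and some compatible $\Gamma$-bornological coarse structure. We need two cases. The space $P_U(X)_{u,max,max}$ has the maximal coarse structure and bornology. The space $P_U(X)_{bdu}$ has the metric coarse structure and the bornology generated by the finite subcomplexes.

The cone $\cO(Y)$ is the bornological space $[0,\infty)\otimes Y$ with the hybrid coarse structure \cite[Def.~9.15 and 9.24]{BEKW}. Its entourages are those entourages of $[0,\infty)\otimes Y$ on which $|t-t'|+\|\mu-\mu'\|$ tends to zero as $\max(t,t')\to\infty$. Indeed, these sets form a $\Gamma$-coarse structure containing the generators of the hybrid structure. Conversely, such a set $V$, if invariant, lies in the generator given by $V$ and the admissible function sending $i$ to $V\cap\{\max(t,t')>i\}$.

By the \emph{boundary map} of a morphism $f\colon M\to M'$ in a stable $\infty$-category we mean $\Cofib(f)\to\Sigma M$. The inclusions $\{0\}\times Y\to[0,n]\times Y$ of subspaces of the cone are equivalences. Hence the cone at infinity \cite[Def.~9.29]{BEKW} is
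\[\cO^\infty(Y)\simeq\Cofib\big(\Yo^s(\{0\}\times Y)\to\Yo^s(\cO(Y))\big)\ .\]
Let $\partial$ denote the corresponding boundary map. The morphism $\beta$ is the colimit over $U$ of the maps $\partial$ for $P_U(X)_{bdu}$, tensored with $\Yo^s(\Gamma_{max,max})$.

The functor $\cO^\infty_{\hlg}$ is the left Kan extension of $Y\mapsto\cO^\infty(Y_{u,max,max})$ from $\Gamma$-compact, $\Gamma$-metrizable spaces to all $\Gamma$-spaces \cite[Sec.~10.2]{BEKW}. Here the uniform structure is given by the invariant neighbourhoods of the diagonal. The morphism $\alpha$ is induced by $\Rips(X)\to *$, followed by the equivalence $\partial$ for the point, and tensored with $\Yo^s(\Gamma_{can,min})$.

We consider the set
\[M_U:=[0,\infty)\times P_U(X)\times\Gamma\]
with the diagonal action on the last two factors. We write its points as $w=(t,\mu,\gamma)$ and call $t$ the \emph{height} of $w$. We set
\[e(w,w'):=|t-t'|+\|\mu-\mu'\|\ .\]
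A set $V$ of pairs is called \emph{fine} if $e$ is bounded on $V$ and tends to zero on $V$ as $\max(t,t')\to\infty$.

\begin{ddd}\label{def:AB}
We define two $\Gamma$-bornological coarse spaces with underlying set $M_U$.
\begin{enumerate}
\item The entourages of $A_U$ are the fine sets on which $\gamma^{-1}\gamma'$ takes finitely many values. Its bounded sets are the sets of bounded height on which $\gamma$ takes finitely many values.
\item The entourages of $B_U$ are the fine sets on which $\supp(\mu)\times\supp(\mu')$ stays in one entourage of $X$. Its bounded sets are the sets of bounded height on which $\supp(\mu)$ stays in one finite set.
\end{enumerate}
A superscript $0$ denotes the subspace of points of height zero.
\end{ddd}

\begin{lem}\label{lem:models}
The morphisms $C^s(\alpha)$ and $C^s(\beta)$ are equivalent to the boundary maps of
\[\colim_UE(A_U^0)\to\colim_UE(A_U)\quad\text{and}\quad\colim_UE(B_U^0)\to\colim_UE(B_U)\ ,\]
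respectively.
\end{lem}

\begin{proof}
The space $\Rips(X)$ is a CW-complex which is the filtered union of its subcomplexes $P_U(X)$. An equivariant map from a $\Gamma$-compact space to $\Rips(X)$ therefore factors, uniquely, through $P_U(X)$ for all large $U$. So the $P_U(X)$ are cofinal in the diagram defining the Kan extension, and
\[\cO^\infty_{\hlg}(\Rips(X))\simeq\colim_U\cO^\infty(P_U(X)_{u,max,max})\ .\]
We have $A_U=\cO(P_U(X)_{u,max,max})\otimes\Gamma_{can,min}$. By naturality of $\partial$, the morphism $C^s(\alpha)$ is the first boundary map followed by the map induced by the projections $A_U^0\to\Gamma_{can,min}$. These projections are equivalences, with inverse $\gamma\mapsto(0,\delta_{\gamma x},\gamma)$ for any $x$ in $X$.

For $U\subseteq U'$ let $B_{U,U'}$ be the subspace $M_U$ of $\cO(P_{U'}(X)_{bdu})\otimes\Gamma_{max,max}$. By definition, $C^s(\beta)$ is the boundary map of $\colim_UE(B_{U,U}^0)\to\colim_UE(B_{U,U})$. The space $B_{U,U'}$ has the bornology of $B_U$. Its entourages are the fine sets on which $\supp(\mu)\times\supp(\mu')$ stays in a power of $U'$. Cofinality of the diagonal and (E4) give
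\[\colim_UE(B_{U,U})\simeq\colim_{U\subseteq U'}E(B_{U,U'})\simeq\colim_UE(B_U)\ ,\]
and the same holds compatibly in height zero.
\end{proof}

\section{The comparison}\label{sec:comparison}

In this section we reduce Theorem~\ref{thm:main} to a statement about a single space $A_U$. We consider the invariant subsets
\[D_{U,K}:=\{(t,\mu,\gamma)\in M_U\mid\supp(\mu)\subseteq\gamma K\}\ ,\]
which increase with $U$ and $K$.

\begin{lem}\label{lem:common}\mbox{}
\begin{enumerate}
\item $A_U$ and $B_U$ induce the same bornology and coarse structure on $D_{U,K}$.
\item If $U[S]\subseteq K$, then the inclusions $D_{U,K}\to B_U$ and $D_{U,K}^0\to B_U^0$ are equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(t,\mu,\gamma)$ and $(t',\mu',\gamma')$ be in $D_{U,K}$, and let $F$ be a finite subset of $\Gamma$. If $\gamma\in F$, then $\supp(\mu)\subseteq FK$. If $\supp(\mu)\subseteq L$, then $\gamma\in T(K,L)$. So the bornologies agree.

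If $\gamma^{-1}\gamma'\in F$, then $\supp(\mu)\times\supp(\mu')\subseteq\Gamma(K\times FK)$. Conversely, if this product lies in $\Gamma(L\times L)$, then one translate of $L$ meets both $\gamma K$ and $\gamma'K$. This gives $\gamma^{-1}\gamma'\in T(K,L)^{-1}T(K,L)$. So the coarse structures agree.

If $U[S]\subseteq K$, then for every $\mu$ we can choose $a(\mu)$ in $\Gamma$ with $\supp(\mu)\subseteq a(\mu)K$. The formula
\[(t,\mu,\gamma)\mapsto(t,\mu,\gamma\, a(\gamma^{-1}\mu))\]
defines an equivariant, height-preserving map $B_U\to D_{U,K}$. It changes only the last coordinate, on which the structures of $B_U$ impose no condition. It is therefore a morphism, and it is inverse to the inclusion up to closeness.
\end{proof}

The following proposition will be shown in Section~\ref{sec:vanishing}.

\begin{prop}\label{prop:key}
For every $U$ the inclusions induce equivalences
\[\colim_KE(D_{U,K}^0)\xrightarrow{\simeq}E(A_U^0)\quad\text{and}\quad\colim_KE(D_{U,K})\xrightarrow{\simeq}E(A_U)\ .\]
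\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:common} the inclusions induce a commutative diagram
\[\xymatrix{
\colim_UE(A_U^0)\ar[d]&\colim_{U,K}E(D_{U,K}^0)\ar[l]\ar[r]\ar[d]&\colim_UE(B_U^0)\ar[d]\\
\colim_UE(A_U)&\colim_{U,K}E(D_{U,K})\ar[l]\ar[r]&\colim_UE(B_U)
}\]
The arrows pointing left are equivalences by Proposition~\ref{prop:key}. The arrows pointing right are equivalences by Lemma~\ref{lem:common} and (E1), since the pairs $(U,K)$ with $U[S]\subseteq K$ are cofinal. Hence the outer columns have equivalent boundary maps. By Lemma~\ref{lem:models} these are $C^s(\alpha)$ and $C^s(\beta)$.
\end{proof}

\begin{rem}\label{rem:hyp}
The space $\Gamma_{can,min}$ is eventually coarsely connected only if $\Gamma$ is finitely generated, whereas Theorem~\ref{thm:main} applies to it for every group.

The condition $X\neq\emptyset$ is tacit in \cite[Thm.~11.16]{BEKW}. For empty $X$ the target of $C^s(\beta)$ vanishes, while the target of $C^s(\alpha)$ is detected by coarse ordinary homology \cite[Prop.~7.5]{BEKW}.
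\end{rem}

\section{Vanishing of the relative term}\label{sec:vanishing}

In this section we prove Proposition~\ref{prop:key}. We fix $U$ and abbreviate $A:=A_U$, $D_K:=D_{U,K}$ and $N:=|U[S]|$.

\subsection{The relative term}

A \emph{part} of $A$ is an invariant subset with the induced bornology and a $\Gamma$-coarse structure contained in the induced one. Unless we say otherwise, subsets of a part carry the structures induced from that part.

\begin{ddd}
For a part $W$ we set
\[R(W):=\Cofib\big(\colim_KE(W\cap D_K)\to E(W)\big)\ .\]
\end{ddd}

We must show that $R(A^0)$ and $R(A)$ vanish. Complementary pairs and filtered unions of coarse structures restrict to the subspaces $W\cap D_K$. Hence $R$ inherits (E2) and (E4) from $E$.

Let $W$ be a part.

\begin{lem}\label{lem:height}\mbox{}
\begin{enumerate}
\item If $W$ has bounded height, then $R(W)\simeq0$.
\item If $W_+$ is an invariant subset of $W$ whose complement has bounded height, then $R(W_+)\to R(W)$ is an equivalence.
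\end{enumerate}
\end{lem}

\begin{proof}
If $W$ has bounded height, then $W\cap\{\gamma=1\}$ is bounded. An invariant locally finite subset thus consists of the orbits of finitely many points $(t,\mu,1)$. It lies in $D_K$ as soon as $K$ contains the supports of these measures. So the first assertion follows from (E5).

For the second we apply (E2) to the complementary pair $(W_+,(W\cap\{t\leq n\})_{n\in\nat})$. The two terms involving the big family vanish by the first assertion.
\end{proof}

Let $W'$ and $W$ be parts with the same underlying set and coarse structures $\cC'\subseteq\cC$.

\begin{lem}\label{lem:germ}
Assume that for every $V$ in $\cC$ there is an $n$ such that $V\cap\{t,t'>n\}$ belongs to $\cC'$. Then $R(W')\to R(W)$ is an equivalence.
\end{lem}

\begin{proof}
Suppose first that the heights of the points of $W$ omit arbitrarily long intervals in $[0,\infty)$. By (E4) it suffices to show that
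\begin{equation}\label{eq:germ}
R(W,\cC'\cap\cC\langle V\rangle)\to R(W,\cC\langle V\rangle)
\end{equation}
is an equivalence for every invariant $V$ in $\cC$. Choose $n$ as in the assumption, and an omitted interval above $n$ whose length exceeds $\sup_V|t-t'|$. Let $W_+$ be the set of points above this interval. No pair in $V$ joins $W_+$ to its complement. So the structure which $\cC\langle V\rangle$ induces on $W_+$ is generated by $V\cap(W_+\times W_+)$, and this set belongs to $\cC'$. The two structures in \eqref{eq:germ} therefore agree on $W_+$, and Lemma~\ref{lem:height} shows that \eqref{eq:germ} is an equivalence.

In general, let $I$ be the set of $t$ for which $\lfloor\sqrt t\rfloor$ is odd. We set
\[Z:=W\cap\{t\notin I\}\ ,\quad Y_r:=W\cap\{\operatorname{dist}(t,I)\leq r\}\ .\]
Then $(Z,(Y_r)_{r\in\nat})$ is a complementary pair on both $W'$ and $W$. The first case applies to $Z$, $Y_r$ and $Z\cap Y_r$, and we conclude by (E2).
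\end{proof}

\subsection{The swindle}

For $\mu$ in $P_U(X)$ let $\mu_1\geq\mu_2\geq\dots$ be its weights in decreasing order, continued by zeros. For $k$ in $\{1,\dots,N\}$ we consider the function
\[g_k(\mu):=\mu_k-\mu_{k+1}\ .\]
It is invariant and $2$-Lipschitz for $\|-\|$. Since $\mu_{N+1}=0$, we have $\sum_kg_k(\mu)=\mu_1\geq1/N$, and hence
\begin{equation}\label{eq:cover}
\max_kg_k(\mu)\geq N^{-2}\ .
\end{equation}
If $g_k(\mu)>0$, then the $k$ heaviest points of $\mu$ form a well-defined subset $\sigma_k(\mu)$ of $\supp(\mu)$. Geometrically, $\{g_k>0\}$ is the disjoint union of the open stars, in the barycentric subdivision, of the barycentres of the $(k-1)$-simplices.

Let $J$ be a non-empty subset of $\{1,\dots,N\}$ and let $\delta$ be in $(0,N^{-2}]$. We consider the subspace
\[W_{J,\delta}:=\{(t,\mu,\gamma)\in A\mid g_k(\mu)\geq\delta\text{ for all }k\in J\}\ .\]

\begin{lem}\label{lem:swindle}
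We have $R(W_{J,\delta})\simeq0$.
\end{lem}

\begin{proof}
Write $W:=W_{J,\delta}$. For $(t,\mu,\gamma)$ in $W$ let $c(\mu)$ be the average, over $k$ in $J$, of the uniform probability measures on the sets $\sigma_k(\mu)$. The map $c$ is equivariant, and $\supp(c(\mu))\subseteq\supp(\mu)$.

For a set $\sigma$ with $k$ elements, the conditions $g_k(\nu)\geq\delta$ and $\sigma_k(\nu)=\sigma$ together say that
\[\nu(x)\geq\delta\quad\text{and}\quad\nu(x)\geq\nu(y)+\delta\qquad\text{for all $x$ in $\sigma$ and $y$ in $X\setminus\sigma$}\ .\]
This is a convex condition on $\nu$. For $k$ in $J$ and $\sigma=\sigma_k(\mu)$ it holds for $\mu$. It also holds for $c(\mu)$, because the sets $\sigma_j(\mu)$ are nested and $1/(k|J|)\geq\delta$. Consequently, moving $\mu$ along the segment towards $c(\mu)$ preserves $W$, every $W\cap D_K$, and the value of $c$.

Let $W'$ be the part obtained from $W$ by keeping only the entourages on which $c(\mu)=c(\mu')$. For two points of $W$ with $\|\mu-\mu'\|<\delta/2$ we have $\sigma_k(\mu)=\sigma_k(\mu')$ for all $k$ in $J$, and hence $c(\mu)=c(\mu')$. Since entourages are fine, Lemma~\ref{lem:germ} gives $R(W')\simeq R(W)$.

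We define an equivariant map $s\colon W'\to W'$ by the case $n=1$ of the formula
\[s^n(t,\mu,\gamma)=\Big(\sqrt{t^2+n}\ ,\ c(\mu)+\frac{t}{\sqrt{t^2+n}}\big(\mu-c(\mu)\big)\ ,\ \gamma\Big)\ .\]
As $s$ preserves $c$, the formula then describes the iterates of $s$ for all $n\geq1$. We claim that $s$ satisfies the conditions in (E3). Its restrictions to the subspaces $W'\cap D_K$ then do so as well. Hence $E(W')$ and all $E(W'\cap D_K)$ vanish, and the lemma follows.

The map $s$ fixes $\gamma$ and increases the height, so it is proper. It is close to the identity since it preserves $c$ and $\gamma$, and since
\[e(w,s(w))\leq\big(\sqrt{t^2+1}-t\big)+\big(1-t/\sqrt{t^2+1}\big)\ ,\]
where the right-hand side is bounded and tends to zero as $t\to\infty$. The points of $s^n(W')$ have height at least $\sqrt n$, while $\Gamma B$ has bounded height for every bounded $B$.

It remains to show that $\bigcup_{n\geq1}(s^n\times s^n)(V)$ is fine for every entourage $V$ of $W'$. This union is then an entourage of $W'$, and in particular $s$ is controlled. Let $(w,w')$ be in $V$. By symmetry we may assume that $t\geq t'$. We write
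\[\tau:=\sqrt{t^2+n}\ ,\quad\tau':=\sqrt{t'^2+n}\ ,\quad\lambda:=t/\tau\ ,\quad\lambda':=t'/\tau'\ .\]
The function $u\mapsto u/\sqrt{u^2+n}$ is increasing and is the derivative of $u\mapsto\sqrt{u^2+n}$. Moreover $\lambda'\geq t'/\tau$. Therefore
\[0\leq\tau-\tau'\leq\lambda(t-t')\quad\text{and}\quad0\leq\lambda-\lambda'\leq(t-t')/\tau\ .\]
Since $c(\mu)=c(\mu')$, the middle coordinates of $s^n(w)$ and $s^n(w')$ differ by $\lambda(\mu-\mu')+(\lambda-\lambda')(\mu'-c(\mu'))$. Using $\|\mu'-c(\mu')\|\leq1$ we get
\begin{equation}\label{eq:estimate}
e(s^n(w),s^n(w'))\leq\frac{t+1}{\tau}\,e(w,w')\leq2\,e(w,w')\ .
\end{equation}
So $e$ is bounded on the union. Given $\epsilon>0$, choose $m$ such that $e\leq\epsilon$ on the pairs in $V$ with $t>m$. For these pairs the left-hand side of \eqref{eq:estimate} is at most $2\epsilon$. For the others it is at most $(m+1)\sup_Ve/\tau$, which is at most $2\epsilon$ for large $\tau$. As $\tau$ is the larger of the heights of $s^n(w)$ and $s^n(w')$, the union is fine.
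\end{proof}

\subsection{Mayer--Vietoris}

We consider big families $\cY=(Y_n)_n$ of invariant subsets of $A$, indexed by the integers $n\geq N^2$, and set $R(\cY):=\colim_nR(Y_n)$. Termwise unions and intersections of two such families are again big.

Let $\cY_1,\dots,\cY_m$ be such families.

\begin{lem}\label{lem:MV}
If $R(\bigcap_{k\in J}\cY_k)\simeq0$ for every non-empty subset $J$ of $\{1,\dots,m\}$, then $R(\cY_1\cup\dots\cup\cY_m)\simeq0$.
\end{lem}

\begin{proof}
For two families $\cY$ and $\cZ$ we apply (E2) to the complementary pair $(Z_n,(Y_i\cap(Y_n\cup Z_n))_i)$ on $Y_n\cup Z_n$ and take the colimit over $n$. The diagonal $i=n$ is cofinal, so $R(\cY\cup\cZ)$ is the push-out of $R(\cZ)\leftarrow R(\cY\cap\cZ)\to R(\cY)$.

Now take $\cY=\bigcup_{k<m}\cY_k$ and $\cZ=\cY_m$. Since $\cY\cap\cZ=\bigcup_{k<m}(\cY_k\cap\cY_m)$, all three terms vanish by induction on $m$.
\end{proof}

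\begin{proof}[Proof of Proposition~\ref{prop:key}]
We have $R(A^0)\simeq0$ by Lemma~\ref{lem:height}. For $k$ in $\{1,\dots,N\}$ let $\cY_k$ be the family of invariant subsets
\[Y_{k,n}:=\{t\leq n\}\cup\{g_k(\mu)\geq1/n\}\]
of $A$. It is big. Indeed, let $V$ be an entourage. Since $V$ is fine and $g_k$ is Lipschitz, every point of $V[Y_{k,n}]$ of sufficiently large height satisfies $g_k(\mu)\geq1/(2n)$.

For non-empty $J$ we have
\[\bigcap_{k\in J}Y_{k,n}=\{t\leq n\}\cup W_{J,1/n}\ ,\]
and $R$ vanishes on this subspace by Lemmas~\ref{lem:height} and \ref{lem:swindle}. By \eqref{eq:cover} we have $\bigcup_kY_{k,n}=A$ for every $n\geq N^2$. Lemma~\ref{lem:MV} now gives $R(A)\simeq0$.
\end{proof}

\end{document}
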